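# A short proof of exponential sparsity for Fourier integral operators

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cordero, Nicola and Rodino proved that the Gabor matrix of a Fourier integral operator with phase and symbol of Gevrey order $s\ge1$ decays like $\exp(-\varepsilon|v-\chi(u)|^{1/s})$ away from the graph of its canonical transformation $\chi$. We give a short proof whose main estimate uses only the one-variable Leibniz rule and geometric series. It applies directly to all windows in the Gelfand–Shilov space $S^s_s$, which is the largest possible class. With a small change, it also gives their theorem on quadratic phases for $s\ge1/2$.

## 1. The theorem

Write $\hat f(\eta)=\int f(x)e^{-2\pi ix\cdot\eta}\,dx$ and $\langle z\rangle=(1+|z|^2)^{1/2}$. For $u=(u_1,u_2)\in\mathbb R^{2d}$, put $g_u(x)=e^{2\pi iu_2\cdot x}g(x-u_1)$. We consider the operator
$$
Tf(x)=\int_{\mathbb R^d}e^{2\pi i\Phi(x,\eta)}\sigma(x,\eta)\hat f(\eta)\,d\eta ,
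$$
where $\Phi,\sigma\in C^\infty(\mathbb R^{2d})$ and $\Phi$ is real. We assume that, for some constants $C,\delta,N>0$ and a continuous weight $M>0$,
$$
|\partial^\alpha\Phi(z)|\lesssim C^{|\alpha|}\alpha!^s\qquad(|\alpha|\ge2),\tag{A}
$$
$$
|\det\partial^2_{x,\eta}\Phi(x,\eta)|\ge\delta,\tag{B}
$$
$$
|\partial^\alpha\sigma(z)|\lesssim M(z)\,C^{|\alpha|}\alpha!^s\qquad(|\alpha|\ge0),\tag{C}
$$
$$
M(w+z)\lesssim\langle z\rangle^NM(w).\tag{D}
$$
Implied constants never depend on the points or on the orders of derivatives and powers. The canonical transformation $\chi$ is defined by
$$
(x,\xi)=\chi(y,\eta)\iff y=\nabla_\eta\Phi(x,\eta),\quad \xi=\nabla_x\Phi(x,\eta).
$$
The space $S^s_s$ consists of the smooth functions $g$ such that $|x^\alpha\partial^\beta g(x)|\lesssim C^{|\alpha|+|\beta|}\alpha!^s\beta!^s$ for some $C$.

**Theorem 1.** *Let $s\ge1$, assume (A)–(D), and let $g\in S^s_s(\mathbb R^d)$. Then there is $\varepsilon>0$ such that*
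$$
|\langle Tg_u,g_v\rangle|\lesssim M(v_1,u_2)\exp\big(-\varepsilon|v-\chi(u)|^{1/s}\big),\qquad u,v\in\mathbb R^{2d}.\tag{1}
$$

### Previous results

For smooth phases and symbols, decay faster than any polynomial is proved in [3]. Estimate (1) is the main theorem of Cordero, Nicola and Rodino [4, Theorem 3.3], who state it for windows in the smaller space $S^{s/2}_{s/2}\subset S^s_s$. They later obtained the analogous estimate for analytic Schrödinger propagators, with windows in $S^1_1$, by energy estimates of infinite order [5]. The proof in [4] is the only earlier proof of the general theorem that I know.

That proof writes the matrix entry as a Fourier transform and bounds all derivatives of the transformed function. Its central lemma is the estimate
$$
|\partial^\alpha e^{i\varphi(z)}|\le C^{|\alpha|}\sum_{j=1}^{|\alpha|}\Big(\frac{\alpha!}{j!}\Big)^s\langle z\rangle^{2j},
$$
which is applied to a Taylor remainder $\varphi$ of the phase. The lemma rests on the multivariate Faà di Bruno formula, a factorial inequality proved by induction, and a count of the decompositions of a multi-index. It is then combined with a three-factor multi-index Leibniz expansion and Stirling's formula. A quoted equivalence between moment bounds and exponential decay finishes the argument.

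### What is new

The contribution of this note is the proof. We keep the elementary reductions of [3, 4], which are proved again in Steps 1 and 4 below, and replace everything between them.

At each point we restrict the integrand to a line and split off the tangent of the phase. This gives four factors: a plane wave, the window, the symbol, and the exponential of a remainder. We measure them in a submultiplicative seminorm. The plane wave has a large seminorm, but the product of its seminorm with that of the window is a geometric series, by the very definition of $S^s_s$. The symbol and the remainder also give geometric series. No formula for the higher derivatives of $e^{i\varphi}$ is needed.

The larger window class comes at no extra cost. It could also be reached from [4] by a separate change-of-window argument.

The tools themselves are classical. The seminorm is a formal norm from the method of majorants; see Leray and Waelbroeck [10] and Dales and Davie [6]. Related quasinorms are used in [2, Lemma 2.1] to control iterated integration by parts for compactly supported Gevrey amplitudes. Splitting off the tangent of a phase is familiar from WKB expansions.

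Beyond calculus, the proof of Theorem 1 uses two textbook facts, both of which also underlie [4].

* The Fourier transform preserves $S^s_s$ [7].
* Hadamard's theorem [9]: a $C^1$ map $\mathbb R^d\to\mathbb R^d$ whose Jacobian matrix is everywhere invertible, with uniformly bounded inverse, is a diffeomorphism. This is what makes $\chi$ well defined.

## 2. Proof of Theorem 1

For $r>0$ and a smooth function $f$ of one real variable $t$, put
$$
\|f\|=\|f\|_r=\sum_{k\ge0}\frac{r^k\,|f^{(k)}(0)|}{k!^s}.
$$

**Lemma.** *Let $s\ge1$ and $\|f\|,\|h\|<\infty$. Then $\|fh\|\le\|f\|\,\|h\|$. If $f(0)=0$, then $\|e^f\|\le e^{\|f\|}$.*

*Proof.* By the Leibniz rule,
$$
\|fh\|\le\sum_{j,k\ge0}\binom{j+k}{j}^{1-s}\,\frac{r^j|f^{(j)}(0)|}{j!^s}\,\frac{r^k|h^{(k)}(0)|}{k!^s}.\tag{2}
$$
The first claim follows because $1-s\le0$. If $f(0)=0$, then $e^f$ and $\sum_{n\le k}f^n/n!$ have the same $k$-th derivative at $0$. Hence $\|e^f\|\le\sum_n\|f^n\|/n!\le e^{\|f\|}$. ∎

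### Step 1. The matrix entry is a Fourier transform

Given $u$ and $v$, set
$$
w=(v_1,u_2),\qquad \omega=(v_2,u_1)-\nabla\Phi(w),\qquad G=\bar g\otimes\hat g\in S^s_s(\mathbb R^{2d}),
$$
and define
$$
\psi(z)=2\pi\big(\Phi(w+z)-\nabla\Phi(w)\cdot z\big),\qquad F(z)=e^{i\psi(z)}\sigma(w+z)G(z).
$$
We have $\widehat{g_u}(\eta)=e^{-2\pi iu_1\cdot(\eta-u_2)}\hat g(\eta-u_2)$. Substituting $(x,\eta)=w+z$ in the absolutely convergent integral for $\langle Tg_u,g_v\rangle$ therefore gives
$$
\langle Tg_u,g_v\rangle=e^{-2\pi iv_1\cdot v_2}\,\hat F(\omega).\tag{3}
$$

Choose a standard basis vector $\theta$ of $\mathbb R^{2d}$ with $|\theta\cdot\omega|\ge|\omega|/\sqrt{2d}$, and let $\partial$ denote the partial derivative along $\theta$. The hypotheses give a constant $C\ge1$, independent of $u$ and $v$, such that
$$
|\partial\psi(z)|\le C|z|,\qquad |\partial^k\psi(z)|\le C^kk!^s\quad(k\ge2),\tag{4}
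$$
$$
|\partial^k\sigma(w+z)|\lesssim M(w)\langle z\rangle^NC^kk!^s\quad(k\ge0),\tag{5}
$$
$$
|z|^j|\partial^kG(z)|\lesssim\langle z\rangle^{-N-2d-1}C^{j+k}j!^sk!^s\quad(j,k\ge0).\tag{6}
$$
Indeed, (4) follows from (A) and $\nabla\psi(0)=0$, and (5) follows from (C) and (D). For (6), fix an integer $p\ge N+2d+1$. The definition of $S^s_s$ gives $\langle z\rangle^{j+p}|\partial^kG(z)|\lesssim C_0^{\,j+p+k}(j+p)!^sk!^s$ for some $C_0$, and $(j+p)!\le2^{j+p}j!\,p!$.

### Step 2. The main estimate

Take $r=1/(2C^2)$. Fix $z$, put $b=\partial\psi(z)$, and define $\rho$ by
$$
\psi(z+t\theta)=\psi(z)+bt+\rho(t).
$$
Then, as functions of $t$,
$$
F(z+t\theta)=e^{i\psi(z)}\cdot e^{i\rho(t)}\cdot\sigma(w+z+t\theta)\cdot e^{ibt}\cdot G(z+t\theta).\tag{7}
$$
The constant $e^{i\psi(z)}$ has modulus one. Since $\rho(0)=\rho'(0)=0$, estimates (4) and (5) give
$$
\|\rho\|\le\sum_{k\ge2}2^{-k}\le1,\qquad \|\sigma(w+z+t\theta)\|\lesssim M(w)\langle z\rangle^N\sum_{k\ge0}2^{-k}.
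$$
In particular, $\|e^{i\rho}\|\le e$ by the Lemma. Since $|b|\le C|z|$, estimate (6) gives
$$
\|e^{ibt}\|\,\|G(z+t\theta)\|=\sum_{j,k\ge0}\frac{r^{j+k}\,|b|^j\,|\partial^kG(z)|}{j!^s\,k!^s}\lesssim\langle z\rangle^{-N-2d-1}\sum_{j,k\ge0}2^{-j-k}.
$$
Multiplying these bounds, as the Lemma allows, we obtain
$$
\sum_{k\ge0}\frac{r^k|\partial^kF(z)|}{k!^s}=\|F(z+t\theta)\|\lesssim M(w)\langle z\rangle^{-2d-1}.\tag{8}
$$

### Step 3. Decay in $\omega$

Integrating (8) over $z$ gives a constant $K$, independent of $u$, $v$ and $k$, such that
$$
\frac{(2\pi r|\theta\cdot\omega|)^k}{k!^s}\,|\hat F(\omega)|\le\frac{r^k}{k!^s}\int|\partial^kF(z)|\,dz\le KM(w)\qquad(k\ge0).
$$
Take $s$-th roots, multiply by $2^{-k}$, and sum over $k$. The result is
$$
\exp\Big(\tfrac12(2\pi r|\theta\cdot\omega|)^{1/s}\Big)\,|\hat F(\omega)|^{1/s}\le2\,\big(KM(w)\big)^{1/s}.
$$
By the choice of $\theta$, it follows that
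$$
|\hat F(\omega)|\le2^sK\,M(w)\exp\big(-\varepsilon_0|\omega|^{1/s}\big),\qquad \varepsilon_0=\frac s2\Big(\frac{2\pi r}{\sqrt{2d}}\Big)^{1/s}.\tag{9}
$$

### Step 4. From $\omega$ to $v-\chi(u)$

Let $H(x)=\nabla_\eta\Phi(x,u_2)$. By (A), (B) and Cramer's rule, the inverse of the Jacobian matrix of $H$ is bounded, uniformly in $x$ and $u_2$. By Hadamard's theorem $H$ is a diffeomorphism of $\mathbb R^d$, so $H^{-1}$ is Lipschitz, uniformly in $u_2$.

Let $(x,\xi)=\chi(u)$, so that $H(x)=u_1$ and $\xi=\nabla_x\Phi(x,u_2)$. Then
$$
|v_1-x|\lesssim|H(v_1)-H(x)|=|\nabla_\eta\Phi(w)-u_1|\le|\omega|.
$$
Since $\nabla\Phi$ is Lipschitz, we also have
$$
|v_2-\xi|\le|v_2-\nabla_x\Phi(w)|+|\nabla_x\Phi(v_1,u_2)-\nabla_x\Phi(x,u_2)|\lesssim|\omega|+|v_1-x|\lesssim|\omega|.
$$
Thus $|v-\chi(u)|\lesssim|\omega|$. Together with (3) and (9), this proves (1). ∎

## 3. Two complements

Neither result in this section is needed for Theorem 1.

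### Quadratic phases

For $s<1$, estimate (1) fails in general [4, Proposition 4.1]. It remains true for quadratic phases [4, Theorem 5.3], which is shown there by a second Faà di Bruno computation. The argument above covers this case too.

**Proposition 2.** *If $\Phi$ is a real quadratic polynomial, then Theorem 1 also holds for $1/2\le s<1$.*

*Proof.* The assumption $s\ge1$ was used only through the Lemma, so we replace its two conclusions.

For products, use (2) with radius $r/2$ and the bound $\binom{j+k}{j}^{1-s}\le2^{j+k}$. This gives $\|fh\|_{r/2}\le\|f\|_r\|h\|_r$, and hence
$$
\|f_1f_2f_3f_4\|_{r/4}\le\|f_1\|_r\|f_2\|_r\|f_3\|_r\|f_4\|_r .
$$
For the exponential, note that now $\rho(t)=ct^2$, with $|c|\le C^2$ by (4). Since $(2n)!^{1-s}\le(2n)!^{1/2}\le2^nn!$, we have
$$
\|e^{i\rho}\|_r=\sum_{n\ge0}(|c|r^2)^n\,\frac{(2n)!^{1-s}}{n!}\le\sum_{n\ge0}(2C^2r^2)^n\le2.
$$
So (7) gives (8) with $r/4$ in place of $r$, and Steps 3 and 4 apply as before. ∎

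### The window class is optimal

The identity operator corresponds to $\Phi(x,\eta)=x\cdot\eta$, $\sigma=M=1$ and $\chi=\mathrm{id}$. It satisfies (A)–(D) for every $s$. The following known observation (cf. [8]) shows that $S^s_s$ cannot be replaced in Theorem 1 by a larger class of Schwartz windows.

**Proposition 3.** *Let $s\ge1/2$ and $g\in\mathcal S(\mathbb R^d)$. If (1) holds for the identity operator with $M=1$, then $g\in S^s_s(\mathbb R^d)$.*

*Proof.* We may assume $g\ne0$. For each $x$, the function $\xi\mapsto\langle g,g_{(x,\xi)}\rangle$ is the Fourier transform of $y\mapsto g(y)\overline{g(y-x)}$. Fourier inversion and (1) with $u=0$ give
$$
|g(y)g(y-x)|\le\int|\langle g,g_{(x,\xi)}\rangle|\,d\xi\lesssim\exp\big(-\tfrac\varepsilon2|x|^{1/s}\big).
$$
Fixing $y$ with $g(y)\ne0$, we get $|g(x)|\lesssim\exp(-\varepsilon'|x|^{1/s})$ for some $\varepsilon'>0$.

By Plancherel's theorem, $|\langle g,g_{(x,\xi)}\rangle|=|\langle\hat g,(\hat g)_{(\xi,-x)}\rangle|$, so $\hat g$ satisfies a bound of the same form. By the theorem of Chung, Chung and Kim [1], a Schwartz function $g$ lies in $S^s_s$ exactly when $g$ and $\hat g$ both satisfy such a bound. ∎
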